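\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\gf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\m}{\medskip}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cory}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{constructions}[subsection]{Constructions}
\theoremstyle{remark}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectically aspherical abelian groups]
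{On abelian fundamental groups of symplectically aspherical manifolds:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K\c edra, Rudyak and Tralle that
lists the abelian fundamental groups of closed symplectically aspherical
manifolds. Their Lefschetz fibrations are replaced by an explicit
involution of a surface bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Call a class $u\in H^2(X;\R)$ {\em aspherical} if it pulls back to zero
under every map $S^2\to X$. A symplectic manifold $(M,\om)$ is
{\em symplectically aspherical} if $[\om]$ is such a class. The same name
is given to the fundamental group of $M$ when $M$ is closed, connected
and of positive dimension. The following problem is studied in
\cite{IKRT, KRT}, cf.\ \cite{G2}.

\begin{question}
Which groups are symplectically aspherical?
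\end{question}

K\c edra, Rudyak and Tralle settled the abelian case
\cite[Theorem 1.2]{KRT}. The purpose of this paper is to prove their
result by elementary means.

\begin{theorem}\label{T:abel}
Let $\Ga=\Z^m\oplus T$, where $T$ is a finite abelian group. Then $\Ga$
is symplectically aspherical precisely when $m\ge 4$ or $\Ga\cong\Z^2$.
\end{theorem}

The necessity of the condition is easy, and we recall the known argument
at once.

\begin{example}\label{E:small}
Let $(M^{2n},\om)$ be closed and symplectically aspherical with
$\pi_1(M)=\Ga=\Z^m\oplus T$, and let $c:M\to K(\Ga,1)$ be the classifying
map. Hopf's exact sequence
$\pi_2(M)\to H_2(M;\Z)\to H_2(\Ga;\Z)\to 0$ shows that $[\om]=c^*a$ for
some $a\in H^2(\Ga;\R)$. We have $a^n\ne0$, and $H^*(\Ga;\R)$ is an
exterior algebra on $m$ generators of degree one. Hence $2n\le m$.
In particular, if $m\le3$ then $M$ is an orientable surface with infinite
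abelian fundamental group, that is, a torus.
\end{example}

The substance of Theorem~\ref{T:abel} is the existence of the manifolds.
As in \cite{KRT}, it follows from a statement about products. Here
$\Si_e$ is the closed oriented surface of genus $e$, and
$\pi_e=\pi_1(\Si_e)$.

\begin{theorem}\label{T:prod}
Let $G$ be a finitely presentable group with $H^2(G;\R)\ne0$, and let
$e\ge1$. Then $\pi_e\times G$ is the fundamental group of a closed
symplectically aspherical $4$-manifold which contains a Lagrangian
sphere.
\end{theorem}

Apart from the sphere, this is a reformulation of
\cite[Corollary 4.6]{KRT}; what is new here is the proof. The argument of
\cite{KRT} rests on the theorem of Amor\'os, Bogomolov, Katzarkov and
Pantev \cite{ABKP}, which realizes the relators of $G$ by vanishing
cycles of a Lefschetz fibration. For this the relators have to be turned
into simple closed curves, and the Dehn twists along them have to be
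completed to a positive relation in a mapping class group. One then needs
a section, a fiber sum, and Gompf's construction of symplectic forms on
Lefschetz fibrations. We know of no other proof of the whole theorem.
Free abelian groups of even rank $\ge4$ are realized by projective
surfaces in \cite{DDJ}, but K\"ahler manifolds cannot give odd rank.

\m
Our proof uses neither Lefschetz fibrations nor mapping class groups.
We write $G$ as a quotient of a surface group $\pi_1(\Si)$ and let a map
$f:B\to\Si$ from another surface run along the relators. These may be
arbitrary loops, since the graph of $f$ is embedded in $B\times\Si$ in
any case. We remove tubes around the graphs of $f$ and of a constant map,
and fold the boundary by an involution. The resulting space has
fundamental group $\pi_e\times G$, and it is the quotient of an ordinary
surface bundle by an involution with isolated fixed points. Thurston's
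argument makes the bundle symplectic, and each singular point of the
quotient is replaced by a Lagrangian sphere. Beyond textbook topology,
the only result we quote is the equivariant Darboux theorem.

\m
Several ideas are borrowed. The plan of combining a base of positive
genus with an aspherical class that is non-zero on the fiber comes from
\cite{KRT}. Placing the relators on surfaces in a product of two surfaces
goes back to Gompf \cite{G1}. Our folding is, topologically, a fiber sum
with the quotient of $B\times S^2$ by an involution. Resolutions of such
quotients are the fibrations of Matsumoto \cite{Ma} and their
generalizations, which were used to prescribe fundamental groups by
Korkmaz \cite{K}, Akhmedov and Ozbagci \cite{AO}, and Akhmedov and Saglam
\cite{AS}. Lemma~\ref{L:thurston} is Thurston's construction \cite{T}
followed by averaging, and Lemma~\ref{L:kummer} is the familiar smoothing
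of a node, cf.\ \cite{ST}.

\m
Throughout, cohomology has real coefficients, and surfaces denoted by
$\Si$, $B$ or $F$ are closed, connected and oriented.

\section{Surface bundles with involutions}\label{S:bundles}

Fix $e\ge1$, a surface $\Si$, and smooth loops $w_1,\dots,w_k$ in $\Si$,
based at $y_0$ and constant near their ends. Fix also a point
$y_\infty\ne y_0$ that lies on none of the loops.

\begin{constructions}\label{constr}
(a) Cut two copies of $\Si_e$ along $k+1$ disjoint arcs and reglue them
crosswise. This gives a branched double covering $q:B\to\Si_e$. Its deck
involution $\tau$ preserves the orientation and has $2k+2$ fixed points.
The preimages of small discs around the arcs are annuli $A_0,\dots,A_k$.
The rest of $B$ consists of two sheets $S_+$ and $S_-$, each a copy of
$\Si_e$ with $k+1$ discs removed, and each $A_j\cong S^1\times[0,1]$
leads from $S_+$ to $S_-$. Define a smooth map $f:B\to\Si$ by
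$$
f(z,t)=w_j(t)\ \text{ on } A_j\ \ (1\le j\le k),\qquad
f=y_0\ \text{ elsewhere}.
$$

\m
(b) The sections $s_0(b)=(b,y_\infty)$ and $s_1(b)=(b,f(b))$ of
$B\times\Si\to B$ are disjoint. Their normal bundles are trivial, because
$T\Si$ is trivial over $\Si\setminus\{y_\infty\}$. So the fiberwise
exponential map provides disjoint tubular neighborhoods of the form
$B\times\{z\in\mathbb C:|z|<2\}$, with coordinates that respect the
projection to $B$ and the orientation of the fibers. Let $V$ be
$B\times\Si$ with the two tubes $\{|z|<1\}$ removed. On each of the two
components $B\times S^1$ of $\partial V$ consider the involution
$$
\theta(b,z)=(\tau b,\bar z).
$$

\m
(c) Let $Y=V_+\cup_\theta V_-$ be the union of two copies of $V$ glued
by $\theta$, and let $\iota:Y\to Y$ interchange the copies. Put
$X=Y/\iota$ and denote by $\kappa:Y\to X$ the quotient map. Thus $X$ is
obtained from $V$ by identifying every $x\in\partial V$ with $\theta(x)$.
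\end{constructions}

\begin{lemma}\label{L:bundle}
The space $Y$ is the total space of a smooth oriented surface bundle
$F\to Y\stackrel{p}\to B$ with $p\iota=\tau p$. The involution $\iota$
is smooth, preserves the orientation of the fibers, and has a finite
non-empty fixed point set.
\end{lemma}

\begin{proof}
Enlarge $V_\pm$ by the collars $\{1/2<|z|\le1\}$ and glue the regions
$\{1/2<|z|<2\}$ by the involution $(b,z)\mapsto(\tau b,1/z)$, which
extends $\theta$. This makes $Y$ a closed smooth manifold and $\iota$ a
smooth map. Let $p$ be the projection to $B$ on $V_+$, and the projection
followed by $\tau$ on $V_-$. The two formulas agree on the overlap and
define a submersion, hence a bundle, with $p\iota=\tau p$. Each fiber is
the union of two copies of $\Si$ with two holes, glued along the
boundary. Since $z\mapsto1/z$ preserves the orientation, the orientation
of $\Si$ orients the fibers, and $\iota$ respects this. The fixed points
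of $\iota$ are the points $(b,\pm1)\in\partial V$ with $\tau b=b$.
\end{proof}

\section{Symplectically aspherical quotients}\label{S:symp}

We keep the notation of Section~\ref{S:bundles}.

\begin{lemma}\label{L:thurston}
Let $v\in H^2(X)$ be an aspherical class with
$\la v,\kappa_*[F]\ra>0$. Then $Y$ has an $\iota$-invariant symplectic
form $\om$ such that $[\om]=\kappa^*u$ for an aspherical class
$u\in H^2(X)$.
\end{lemma}

\begin{proof}
Represent $\kappa^*v$ by a closed form $\eta_0$. Cover $B$ by finitely
many open discs $U_i$, and let $\{\chi_i\}$ be a subordinate partition of
unity. On $p^{-1}(U_i)\cong U_i\times F$ the form $\eta_0$ is
cohomologous to the pull-back $\eta_0+d\lambda_i$ of a positive area form
on $F$. The form
$$
\eta_1=\eta_0+d\sum(\chi_i\circ p)\lambda_i
$$
restricts to each fiber as a convex combination of positive area forms.
So $\eta=(\eta_1+\iota^*\eta_1)/2$ is invariant and positive on the
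fibers, and it represents $\kappa^*v$ because $\kappa\iota=\kappa$. Let
$\beta$ be a $\tau$-invariant area form on $B$, and put
$\om=\eta+Cp^*\beta$. Then
$$
\om^2=\eta^2+2C\,\eta\wedge p^*\beta,
$$
and $\eta\wedge p^*\beta$ vanishes nowhere. Hence $\om$ is symplectic for
large $C$.

As $q$ has non-zero degree, $[\beta]=q^*\gamma$ for some
$\gamma\in H^2(\Si_e)$. The map $qp$ is $\iota$-invariant, so
$qp=\bar p\kappa$ for a map $\bar p:X\to\Si_e$. Thus $[\om]=\kappa^*u$
with $u=v+C\bar p^*\gamma$. This class is aspherical since
$\pi_2(\Si_e)=0$.
\end{proof}

\begin{lemma}\label{L:kummer}
Let $\om$ be an $\iota$-invariant symplectic form on $Y$ with
$[\om]=\kappa^*u$. Then there are a closed symplectic $4$-manifold
$(M,\om_M)$ containing a Lagrangian sphere and a map $\rho:M\to X$ such
that $\rho_*:\pi_1(M)\to\pi_1(X)$ is an isomorphism and
$[\om_M]=\rho^*u$.
\end{lemma}

\begin{proof}
Regard $T^*S^2$ as the set of pairs $(x,y)$ of imaginary quaternions with
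$|x|=1$ and $x\perp y$, with the symplectic form $d\lambda$, where
$\lambda=\la y,dx\ra$. Since $S^3/\{\pm1\}=SO(3)$, the map
$$
\Phi(h)=(h\qi h^{-1},\,h\qj\bar h)
$$
induces a diffeomorphism of $(\HH\setminus\{0\})/\{\pm1\}$ onto the
complement of the zero section, and $|y|=|h|^2$. Write
$h=h_0+h_1\qi+h_2\qj+h_3\qk$, and let $\xi_1,\xi_2,\xi_3$ be the
$\qi,\qj,\qk$-components of $h^{-1}dh$. Then
$dx=2h(\xi_3\qj-\xi_2\qk)h^{-1}$, whence
$$
\Phi^*\lambda=2|h|^2\xi_3=2\la h\qk,dh\ra,\qquad
\Phi^*d\lambda=4(dh_0\wedge dh_3+dh_2\wedge dh_1).
$$
So $\Phi^*d\lambda$ is a linear symplectic form on $\HH=\R^4$.

The equivariant Darboux theorem \cite[\S22]{GuS} says that a symplectic
action of a compact group is symplectically conjugate, near a fixed
point, to its linearization. The fixed points of $\iota$ are isolated, so
the linearization is $-1$. Therefore $\Phi$ identifies a punctured
neighborhood of each singular point of $X$ symplectically with
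$\{0<|y|<\varepsilon\}\subset T^*S^2$. Let $X_0$ be the complement of the
singular points, and let $(M,\om_M)$ be obtained from $X_0$ by filling in
the zero sections, which are Lagrangian spheres. Let $\rho$ collapse them
back to the singular points.

We have $M=X_0\cup D$, where $D$ is a disjoint union of disc bundles over
$S^2$, and each component of $X_0\cap D$ is homotopy equivalent to
$\R P^3$. The map $\rho$ sends each disc bundle onto a cone over
$\R P^3$. Both of these are simply connected, so $\rho_*$ is an
isomorphism by van Kampen's theorem.

The class $[\om_M]-\rho^*u$ vanishes on $D$, since $\om_M$ is exact there
and cones are contractible. It vanishes on $X_0$, since it does so on the
double covering $\kappa^{-1}(X_0)$ and the coefficients are real. As
$H^1(\R P^3)=0$, the Mayer--Vietoris sequence shows that it is zero.
\end{proof}

\section{Fundamental groups of the quotients}\label{S:pi1}

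Let $G$ be the quotient of $\pi_1(\Si)$ by the normal closure of
$w_1,\dots,w_k$, and let $\gf:\pi_1(\Si)\to G$ be the projection. Choose
the base point of $B$ in $S_+$.

\begin{prop}\label{P:pi1}
There is an isomorphism $\pi_1(X)\cong\pi_e\times G$ under which the map
$V\to X$ induces the composite
$$
\pi_1(V)\longrightarrow\pi_1(B)\times\pi_1(\Si)
\xrightarrow{\ q_*\times\gf\ }\pi_e\times G.
$$
\end{prop}

\begin{proof}
Put $N=\Ker q_*$. We first check that $f_*(N)$ is the subgroup generated
by $w_1,\dots,w_k$. It lies in this subgroup because $f$ factors through
the wedge of the loops. Conversely, $f$ sends a loop that leaves $S_+$
through $A_j$ and returns through $A_0$ to $w_j$. Now
$q_*:\pi_1(S_+)\to\pi_e$ is onto and $f$ is constant on $S_+$. So we can
multiply this loop by a loop in $S_+$ to get an element of $N$ with the
same image $w_j$.

Next consider $Q=(B\times S^1)/\theta$. It is obtained from the product
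of $B$ with the upper half of $S^1$ by dividing both ends by $\tau$. In
other words, it is the double mapping cylinder of
$\Si_e\leftarrow B\to\Si_e$. Since $q_*$ is onto, van Kampen's theorem
shows that the map $Q\to\Si_e$, $[b,z]\mapsto q(b)$, induces an
isomorphism of fundamental groups. Hence
$$
\pi_1(B)\times\Z=\pi_1(B\times S^1)\longrightarrow\pi_1(Q)
$$
is onto and has kernel $N\times\Z$.

The space $X$ is homeomorphic to $V$ with a mapping cylinder of
$B\times S^1\to Q$ attached to each boundary component. By van Kampen's
theorem again, $\pi_1(X)$ results from $\pi_1(V)$ by killing two copies
of $N\times\Z$. Killing the two factors $\Z$ has the same effect as
putting the tubes back, and yields $\pi_1(B)\times\pi_1(\Si)$. In this
group the two copies of $N$ are, up to conjugation,
$$
s_{0*}(N)=N\times\{1\}\quad\text{and}\quad
s_{1*}(N)=\{(n,f_*n):n\in N\}.
$$
The normal closure of their union is $N\times\Ker\gf$, by the first
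paragraph.
\end{proof}

\begin{lemma}\label{L:fiber}
There is a map $\sigma:\Si\to X$ which induces
$(1,\gf):\pi_1(\Si)\to\pi_e\times G$ and satisfies
$\kappa_*[F]=2\sigma_*[\Si]$.
\end{lemma}

\begin{proof}
Let $b$ be a fixed point of $\tau$. Then $P=V\cap(\{b\}\times\Si)$ is
$\Si$ with two discs $\{|z|<1\}$ removed. Its image in $X$ is the closed
oriented surface $\Si'$ obtained by zipping up both holes by
$z\sim\bar z$. The fiber $F=p^{-1}(b)$ consists of two copies of $P$,
and $\kappa$ maps it onto $\Si'$ with degree two. Extend the quotient map
$P\to\Si'$ over the two discs by sending $z$ to the pair of boundary
points with the same real part as $z$. This gives a map
$\sigma:\Si\to\Si'\subset X$ of degree one onto $\Si'$. As
$\pi_1(P)\to\pi_1(\Si)$ is onto and $P\subset V$, the formula for
$\sigma_*$ follows from Proposition~\ref{P:pi1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prod}]
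Let $G$ be as in the theorem, put $K=K(G,1)$, and take a non-zero class
$a\in H^2(K)=\Hom(H_2(K;\Z),\R)$. Two-dimensional integral homology
classes are represented by surfaces, so there is a map $\psi:\Si\to K$
with $\la a,\psi_*[\Si]\ra>0$. For each member of a finite generating set
of $G$, add to $\Si$ a torus summand and map it to $K$ through a circle
that represents this generator. This does not change $\psi_*[\Si]$, and
it makes $\gf=\psi_*:\pi_1(\Si)\to G$ surjective. Since $G$ is finitely
presentable, $\Ker\gf$ is the normal closure of finitely many loops
$w_1,\dots,w_k$. Apply Constructions~\ref{constr} to these loops.

By Proposition~\ref{P:pi1} we have $\pi_1(X)=\pi_e\times G$. Let
$c:X\to K$ induce the projection onto $G$. The class $v=c^*a$ is
aspherical because $\pi_2(K)=0$. The maps $c\sigma$ and $\psi$ both
induce $\gf$, so they are homotopic, and Lemma~\ref{L:fiber} gives
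$$
\la v,\kappa_*[F]\ra=2\la a,\psi_*[\Si]\ra>0.
$$
Lemmas~\ref{L:thurston} and~\ref{L:kummer} now produce a closed
symplectic $4$-manifold $M$ with a Lagrangian sphere and with
$\pi_1(M)=\pi_e\times G$. Its symplectic class $\rho^*u$ is aspherical
because $u$ is.
\end{proof}

\section{Abelian groups}\label{S:abelian}

\begin{proof}[Proof of Theorem \ref{T:abel}]
The group $\Z^2$ is realized by the torus. If $m\ge4$, then
$G=\Z^{m-2}\oplus T$ has $H^2(G)=\Lambda^2\R^{m-2}\ne0$, and
Theorem~\ref{T:prod} with $e=1$ realizes $\Z^2\times G=\Ga$. All other
groups are excluded by Example~\ref{E:small}.
\end{proof}

The construction also gives the possible dimensions and examples with
non-trivial $\pi_2$, cf.\ \cite[Corollaries 5.2 and 5.4]{KRT}.

\begin{cory}
Let $T$ be a finite abelian group and $n\ge2$. A closed symplectically
aspherical $2n$-manifold with fundamental group $\Z^m\oplus T$ exists if
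and only if $2n\le m$. In that case there is one with $\pi_2\ne0$.
\end{cory}

\begin{proof}
The inequality was obtained in Example~\ref{E:small}. If it holds,
Theorem~\ref{T:prod} gives a closed symplectically aspherical
$4$-manifold $M$ with $\pi_1(M)=\Z^{m-2n+4}\oplus T$ that contains a
Lagrangian sphere. Such a sphere has self-intersection $-2$, so
$\pi_2(M)\ne0$. The product of $M$ with a symplectic torus of dimension
$2n-4$ is the required manifold.
\end{proof}

\end{document}
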